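\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GProj}{GProj}
\DeclareMathOperator{\Gproj}{Gproj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\op}{\mathrm{op}}
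\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Large Gorenstein projective modules over CM-free algebras]{Large Gorenstein projective modules over CM-free algebras via twin cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, we give a commutative local algebra of dimension nine whose finitely generated Gorenstein projective modules are all free, and which has a non-free Gorenstein projective module. Thus an algebra of finite Cohen--Macaulay type need not be virtually Gorenstein. This answers questions of Beligiannis and Chen.

We view Gorenstein projective modules through the subquotient of a Hovey twin cotorsion pair, whose thick subcategory can be prescribed. In this way the modules over any finitely presented algebra are obtained from the Gorenstein projective modules over an algebra with four simple modules. It follows that CM-freeness and virtual Gorensteinness are undecidable. On the positive side, we prove the first Brauer--Thrall statement for Gorenstein projective modules over any finite dimensional algebra.
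\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

We fix a field $k$, and write $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. An {\it algebra} is a finite dimensional $k$-algebra, except when it is called {\it finitely presented}. Modules are left modules unless stated otherwise. For an algebra $A$, the categories of all modules, finitely generated modules and projective modules are denoted by $\Mod A$, $\md A$ and $\Proj A$.

\begin{dfn}\label{DefGP}
A complex $P$ of projective $A$-modules is {\it totally acyclic} if it is acyclic and $\Hom_A(P,Q)$ is acyclic for every $Q\in\Proj A$. A module is {\it Gorenstein projective} if it is isomorphic to the cokernel of a differential of such a complex. These modules form a category $\GProj A$, and we put $\Gproj A=\GProj A\cap\md A$. The algebra $A$ is said to be
\begin{itemize}
\item[{\rm (i)}] {\it CM-free} if every module in $\Gproj A$ is projective,
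\item[{\rm (ii)}] {\it CM-finite} if $\Gproj A$ has finitely many indecomposable objects up to isomorphism,
\item[{\rm (iii)}] {\it CM-bounded} if the indecomposable objects of $\Gproj A$ have bounded dimension.
\end{itemize}
\end{dfn}

Two classical theorems describe algebras of finite representation type. By Roiter \cite{Ro}, a bound on the dimensions of the indecomposable modules forces finite type. By Auslander \cite{Au} and Ringel--Tachikawa \cite{RT}, every module over an algebra of finite type is a direct sum of finitely generated ones. This article decides whether these theorems hold for Gorenstein projective modules.

The known results involve {\it virtually Gorenstein} algebras. These are the algebras for which the right $\Ext^1$-orthogonal of the Gorenstein projective modules equals the left $\Ext^1$-orthogonal of the Gorenstein injective modules. We only need the following characterization.

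\begin{fact}\label{FactVG}(\cite{Be1}, \cite{BK})
An algebra $A$ is virtually Gorenstein if and only if every module in $\GProj A$ is a filtered colimit of modules in $\Gproj A$.
\end{fact}

The next result was proved by Chen for Gorenstein algebras, and by Beligiannis in general.

\begin{fact}\label{FactCB}(\cite{C1}, \cite{Be2})
Every Gorenstein projective $A$-module is a direct sum of finitely generated modules if and only if $A$ is CM-finite and virtually Gorenstein.
\end{fact}

This leaves the following problems. See the open problems at the end of \cite{C2}, and for (B) also \cite{Be2}.

\begin{ques}\label{QuesMain}\
\begin{itemize}
\item[{\rm (A)}] Is every CM-bounded algebra CM-finite?
\item[{\rm (B)}] Is every CM-finite algebra virtually Gorenstein? Equivalently, is each of its Gorenstein projective modules a direct sum of finitely generated ones?
\item[{\rm (C)}] Is every Gorenstein projective module over a CM-free algebra projective?
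\end{itemize}
\end{ques}

The answer to (C) is positive for algebras with radical square zero (\cite{C3}, and \cite{IK} in the commutative case). Beligiannis and Krause \cite{BK} gave an algebra which is not virtually Gorenstein, but it is not CM-finite. The recent counterexample to the Auslander--Reiten conjecture \cite{OA} concerns a finitely generated Gorenstein projective module, and plays no role here. We know of no earlier answer to (A), (B) or (C). We prove the following.
\begin{enumerate}
\item The answers to (B) and (C) are negative over every field. A counterexample is the commutative algebra
\[ k[x_1,x_2]/(x_1,x_2)^2\ \otimes\ k[y_1,y_2]/(y_1,y_2)^2 \]
(Theorem \ref{ThmComm}).
\item To every finitely presented algebra $R$ we associate an algebra $A_R$ with four simple modules. It is CM-free exactly when $R$ has no nonzero finite dimensional module, and it satisfies $\GProj A_R=\Proj A_R$ exactly when $R=0$ (Theorem \ref{ThmReal}). Consequently CM-freeness is undecidable, and so is virtual Gorensteinness among CM-free algebras (Corollary \ref{CorUndec}).
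\item The answer to (A) is positive (Theorem \ref{ThmBT}).
\end{enumerate}
The questions in \cite{C2} are posed for Artin algebras. Our proof of (3) uses the base field, and does not cover Artin algebras which are not algebras over a field.

\medskip

We phrase the proofs of (1) and (2) in the language of Nakaoka's work \cite{Na}, in which a Verdier quotient is located inside the ambient category by two nested cotorsion pairs.

\begin{dfn}\label{DefHovey}(\cite{Na})
Let $\C$ be a triangulated category. Two full additive subcategories $\mathcal{U},\mathcal{V}$, closed under isomorphisms and summands, form a {\it cotorsion pair} if $\C(\mathcal{U},\mathcal{V}[1])=0$ and $\C=\mathcal{U}\ast\mathcal{V}[1]$. Here $\ast$ denotes the class of extensions. Two cotorsion pairs $((\mathcal{S},\mathcal{T}),(\mathcal{U},\mathcal{V}))$ form a {\it Hovey twin cotorsion pair} if $\mathcal{S}\subseteq\mathcal{U}$ and $\mathcal{S}\ast\mathcal{V}[1]=\mathcal{S}[-1]\ast\mathcal{V}$. The last subcategory is then denoted by $\N$, and one puts $\Z=\mathcal{T}\cap\mathcal{U}$ and $\mathcal{I}=\mathcal{S}\cap\mathcal{V}$.
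\end{dfn}

\begin{fact}\label{FactNa}(\cite[section 6.2]{Na})
For a Hovey twin cotorsion pair, $\N$ is a thick subcategory, and the quotient functor induces a triangle equivalence $\Z/\mathcal{I}\simeq\C/\N$.
\end{fact}

The stable category of $\GProj A$ is a subquotient of this kind, and the two sides of the equivalence carry different information. The side $\C/\N$ tells whether the category is zero. The side $\Z/\mathcal{I}$ consists of actual complexes, so one can count dimensions there and exclude finitely generated objects. We also use the equivalence backwards: we first choose $\N$, and then construct an algebra which has $\C/\N$ as its stable category. In our situation $\mathcal{I}=0$, so Fact \ref{FactNa} is also an instance of Bousfield localization. The description of totally acyclic complexes by a Verdier quotient goes back to Iyengar and Krause \cite{IK}; see also \cite{Be1}.

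Section \ref{section_General} collects the facts we use. In section \ref{section_Hovey} we attach a Hovey twin cotorsion pair to a module, and study tensor products and one-point extensions. Section \ref{section_Real} constructs $A_R$. Section \ref{section_Bounded} treats Question (A), and is independent of sections \ref{section_Hovey} and \ref{section_Real}. The counterexamples and the undecidability results are in section \ref{section_Typical}.

\section{General properties of Gorenstein projective modules}\label{section_General}

Let $A$ be an algebra. We write $K(\Proj A)$ for the homotopy category of complexes of projective modules, and $K_{\mathrm{tac}}(\Proj A)$ for the full subcategory of totally acyclic complexes. Stable categories modulo projective modules are underlined.

\begin{fact}\label{FactBasic}(See \cite{Be1}, \cite{C2}.)
\begin{enumerate}
\item The assignment $P\mapsto\Cok(P^{-1}\to P^0)$ gives a triangle equivalence $K_{\mathrm{tac}}(\Proj A)\simeq\underline{\GProj}\,A$. In particular, this cokernel determines $P$ up to homotopy equivalence, and it is projective if and only if $P$ is contractible.
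\item $\Gproj A$ is closed under extensions and summands. It is a Frobenius category, whose projective objects are the finitely generated projective modules.
\item A module in $\Gproj A$ without nonzero projective summands is a cokernel in a totally acyclic complex $P$ of finitely generated projective modules which is {\it minimal}, that is, $d(P)\subseteq(\rad A)P$.
\item Every projective module is a summand of a product of copies of $A$.
\end{enumerate}
\end{fact}

\begin{lem}\label{LemTac}
A complex $P\in K(\Proj A)$ is totally acyclic if and only if the complex $(A\oplus DA)\otimes_AP$ is acyclic.
\end{lem}
\begin{proof}
By Fact \ref{FactBasic} (4), it is enough to test total acyclicity with $Q=A$. Now use $\Hom_A(P,A)\cong D(DA\otimes_AP)$.
\end{proof}

\begin{rem}\label{RemFree}
Filtered colimits of projective $A$-modules are projective. By Fact \ref{FactVG}, a CM-free algebra $A$ is therefore virtually Gorenstein if and only if $\GProj A=\Proj A$. Hence a counterexample to (C) is also a counterexample to (B).
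\end{rem}

For $Y\in D^b(\md A^{\op})$, choose a resolution $pY\to Y$ by finitely generated projective right modules, and put $Y^{\dagger}=\Hom_{A^{\op}}(pY,A)$.

\begin{fact}\label{FactJ}(\cite{J})
The category $K(\Proj A)$ is compactly generated, and $Y\mapsto Y^{\dagger}$ is a triangulated duality from $D^b(\md A^{\op})$ onto its subcategory of compact objects. For $Y\in\md A^{\op}$ and $P\in K(\Proj A)$, we have
\[ \Hom_{K(\Proj A)}(Y^{\dagger},P[i])\cong H^i(Y\otimes_AP)\qquad(i\in\mathbb{Z}). \]
\end{fact}

\begin{fact}\label{FactNe}(\cite{Ne})
Let $\N$ be the localizing subcategory generated by a compact object $X$ in a compactly generated triangulated category $\C$. Then $\C=\N\ast\N^{\perp}$, where $\N^{\perp}=\{C\mid\C(\N,C)=0\}$. The compact objects of $\C$ which lie in $\N$ are exactly those in the thick subcategory $\thick(X)$ generated by $X$.
\end{fact}

\section{Hovey twin cotorsion pair associated to a module}\label{section_Hovey}

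\subsection{The subquotient $\Z_Y$}

\begin{dfn}\label{DefZY}
Let $A$ be an algebra, and put $\C=K(\Proj A)$. For $Y\in\md A^{\op}$, let $\N_Y\subseteq\C$ be the localizing subcategory generated by $Y^{\dagger}$, and put
\[ \Z_Y=\{P\in\C\mid Y\otimes_AP\ \text{is acyclic}\}. \]
By Lemma \ref{LemTac}, we have $\Z_{A\oplus DA}=K_{\mathrm{tac}}(\Proj A)$.
\end{dfn}

\begin{prop}\label{PropHovey}
For any $Y\in\md A^{\op}$, the following hold.
\begin{enumerate}
\item $((\N_Y,\Z_Y),(\C,0))$ is a Hovey twin cotorsion pair, and $\Z_Y\simeq\C/\N_Y$.
\item $\Z_Y=0$ if and only if $\thick(Y)=D^b(\md A^{\op})$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fact \ref{FactJ} gives $\Z_Y=\N_Y^{\perp}$. Both subcategories are stable under $[\pm1]$, so they form a cotorsion pair by Fact \ref{FactNe}. With $\mathcal{S}=\N_Y$ and $\mathcal{V}=0$, we have $\mathcal{S}\ast\mathcal{V}[1]=\N_Y=\mathcal{S}[-1]\ast\mathcal{V}$. Moreover $\Z=\Z_Y$ and $\mathcal{I}=0$. Thus Fact \ref{FactNa} applies.

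(2) By (1), $\Z_Y=0$ means $\N_Y=\C$, that is, $\N_Y$ contains all compact objects. By Facts \ref{FactJ} and \ref{FactNe}, this is equivalent to $\thick(Y)=D^b(\md A^{\op})$.
\end{proof}

\begin{cor}\label{CorDetect}
Let $A$ be an algebra.
\begin{enumerate}
\item If $P\in K(\Proj A)$ is not contractible, then $(A/\rad A)\otimes_AP$ is not acyclic.
\item If $A$ has infinite global dimension, then $\Z_A\ne0$ and $\Z_{DA}\ne0$.
\end{enumerate}
\end{cor}
\begin{proof}
The simple modules generate $D^b(\md A^{\op})$, which gives (1). Objects of $\thick(A)$ have finite projective dimension, and objects of $\thick(DA)$ have finite injective dimension. This gives (2).
\end{proof}

\subsection{Tensor products}

Total acyclicity consists of two conditions. In a tensor product, each factor can take care of one of them.

\begin{thm}\label{ThmTensor}
If $A_1$ and $A_2$ are algebras of infinite global dimension, then $A=A_1\otimes A_2$ has a Gorenstein projective module which is not projective.
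\end{thm}
\begin{proof}
By Corollary \ref{CorDetect} (2), there are non-contractible complexes
\[ P\in\Z_{A_1}\subseteq K(\Proj A_1),\qquad Q\in\Z_{DA_2}\subseteq K(\Proj A_2). \]
Let $F=P\otimes Q$, totalized by direct sums. It is a complex of projective $A$-modules. For right modules $Y_1$ over $A_1$ and $Y_2$ over $A_2$, the K\"unneth formula over $k$ gives
\begin{equation}\label{Kunneth}
H^{\ast}\big((Y_1\otimes Y_2)\otimes_AF\big)\cong H^{\ast}(Y_1\otimes_{A_1}P)\otimes H^{\ast}(Y_2\otimes_{A_2}Q).
\end{equation}
For $Y_1\otimes Y_2=A_1\otimes A_2=A$, the first factor on the right vanishes. For $Y_1\otimes Y_2=DA_1\otimes DA_2=DA$, the second factor vanishes. Hence $F$ is totally acyclic by Lemma \ref{LemTac}.

For $Y_i=A_i/\rad A_i$, both factors are nonzero by Corollary \ref{CorDetect} (1). Thus $F$ is not contractible, and the assertion follows from Fact \ref{FactBasic} (1).
\end{proof}

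\subsection{Prescribing the thick subcategory}

Let $\Lambda$ be an algebra, and let $Z\in\md\Lambda^{\op}$. Consider the one-point extension
\begin{equation}\label{OnePoint}
A=\begin{bmatrix}\Lambda&DZ\\0&k\end{bmatrix},\qquad e=\begin{bmatrix}0&0\\0&1\end{bmatrix}\in A.
\end{equation}
We regard $\Lambda$-modules as $A$-modules through $A/AeA=\Lambda$. As a left $A$-module $\Lambda$ is $A(1-e)$, so $\Proj\Lambda$ is a full subcategory of $\Proj A$. For related descriptions of Gorenstein projective modules over triangular matrix algebras, see \cite{XZ}.

\begin{prop}\label{PropOnePoint}
Put $Y=\Lambda\oplus D\Lambda\oplus Z\in\md\Lambda^{\op}$. The following hold for the algebra $A$ in \eqref{OnePoint}.
\begin{enumerate}
\item There are triangle equivalences $\underline{\GProj}\,A\simeq\Z_Y\simeq K(\Proj\Lambda)/\N_Y$.
\item An $A$-module is Gorenstein projective if and only if it is isomorphic to $M\oplus(Ae\otimes V)$, where $V$ is a vector space and $M$ is the cokernel of a differential of a complex in $\Z_Y$.
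\end{enumerate}
\end{prop}
\begin{proof}
Every projective $A$-module is a direct sum of a projective $\Lambda$-module and copies of $Ae$, and $eAe=k$. Hence any complex $F$ of projective $A$-modules fits in a degreewise split exact sequence
\[ 0\to Ae\otimes eF\to F\to P\to0, \]
where $P=F/AeF$ is a complex of projective $\Lambda$-modules. If $F$ is acyclic, then $eF$ is an acyclic complex of vector spaces. So $Ae\otimes eF$ is contractible, and the sequence splits as a sequence of complexes. Thus every totally acyclic complex over $A$ is isomorphic to $P\oplus(Ae\otimes V^{\bullet})$ with $V^{\bullet}$ contractible.

For any complex $P$ of projective $\Lambda$-modules, we have
\[ \Hom_A(P,A)\cong\Hom_{\Lambda}(P,\Lambda\oplus DZ)\cong D\big((D\Lambda\oplus Z)\otimes_{\Lambda}P\big). \]
Therefore $P$ is totally acyclic over $A$ if and only if $P\in\Z_Y$. This proves (2), and shows that the inclusion $\Z_Y\to K_{\mathrm{tac}}(\Proj A)$ is an equivalence. Now (1) follows from Fact \ref{FactBasic} (1) and Proposition \ref{PropHovey}.
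\end{proof}

\section{Realization of finitely presented algebras}\label{section_Real}

In this section, $R$ is a finitely presented $k$-algebra, possibly zero or of infinite dimension. We choose $\Lambda$ and $Z$ so that the quotient in Proposition \ref{PropOnePoint} detects the $R$-modules.

\subsection{Construction of $A_R$}

After adding generators for subwords of the relations, we may assume that $R$ is generated by $x_1,\ldots,x_n$ subject to finitely many relations of degree at most two. With $x_0=1$, we write them as
\[ \sum_{0\le i,j\le n}\lambda^{(r)}_{ij}x_ix_j=0\qquad(1\le r\le s). \]
The next step follows the method of Neeman, Ranicki and Schofield \cite{NRS}.

\begin{dfn}\label{DefB}
Let $B$ be the algebra given by the quiver with vertices $0,1,2$, arrows $a_0,\ldots,a_n\colon0\to1$ and $b_0,\ldots,b_n\colon1\to2$, and the relations
\[ b_0a_i=b_ia_0\quad(1\le i\le n),\qquad\sum_{i,j}\lambda^{(r)}_{ij}b_ia_j=0\quad(1\le r\le s). \]
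Paths are composed from right to left, and $e_0,e_1,e_2$ are the idempotents of the vertices. Let $\mathcal{L}\subseteq\Mod B$ consist of the modules $L$ for which $a_0\colon e_0L\to e_1L$ and $b_0\colon e_1L\to e_2L$ are bijective.
\end{dfn}

The quiver has three vertices and no oriented cycles, so $B$ has global dimension at most two.

\begin{lem}\label{LemL}
The assignment $L\mapsto e_0L$, with $x_i$ acting as $a_0^{-1}a_i$, is an equivalence $\mathcal{L}\simeq\Mod R$. It preserves filtered colimits, and $\dim L=3\dim e_0L$.
\end{lem}
\begin{proof}
Identify the three spaces $e_jL$ by means of $a_0$ and $b_0$. The first family of relations then says $a_i=b_i$. The second family says that these operators satisfy the relations of $R$.
\end{proof}

\begin{dfn}\label{DefAR}
Put $\Lambda=B\otimes k[\e]/(\e^2)$. A $\Lambda$-module is a $B$-module $M$ with an endomorphism $\e_M$ of square zero. Its {\it homology} is the $B$-module $H(M)=\Ker\e_M/\Ima\e_M$. Define right $\Lambda$-modules
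\[ \begin{array}{ll}Z_1=e_0B\oplus e_1B,&(u,v)\e=(0,a_0u),\\ Z_2=e_1B\oplus e_2B,&(u,v)\e=(0,b_0u),\end{array} \]
and put $Z=Z_1\oplus Z_2$. We denote by $A_R$ the algebra \eqref{OnePoint} for this $\Lambda$ and $Z$. It depends on the chosen presentation of $R$, and has four simple modules.
\end{dfn}

\subsection{Gorenstein projective $A_R$-modules}

Let $M$ be a $\Lambda$-module which is projective over $B$. Define a complex $T(M)$ of projective $\Lambda$-modules by
\[ T(M)^i=\Lambda\otimes_BM,\qquad d^i=\e\otimes1+(-1)^i\,1\otimes\e_M\qquad(i\in\mathbb{Z}). \]
The cokernel of $d^{-1}$ is $M$. Parts (1) and (2) of the next lemma are known; see \cite{RZ} for the case of path algebras. We include the proof.

\begin{lem}\label{LemDiff}
Let $M$ be a $\Lambda$-module.
\begin{enumerate}
\item $M$ is Gorenstein projective if and only if it is projective over $B$. In that case $T(M)$ is totally acyclic.
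\item If $M\in\GProj\Lambda$, then $M$ is projective if and only if $H(M)=0$.
\item If $M\in\GProj\Lambda$, then $Z\otimes_{\Lambda}T(M)$ is acyclic if and only if $H(M)\in\mathcal{L}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $B$ has finite global dimension, an acyclic complex of projective $B$-modules has projective cycles. We use this in (1) and (2).

(1) Restricting a totally acyclic complex to $B$ shows the `only if' part. Conversely, let $M$ be projective over $B$. Each of the right modules $\Lambda$ and $D\Lambda$ has the form $Y_0\otimes k[\e]/(\e^2)$ for a right $B$-module $Y_0$. Its tensor product with $T(M)$ has the term $W\oplus\e W$ in each degree, where $W=Y_0\otimes_BM$. The differential is
\[ d^i(w_0+\e w_1)=(-1)^i\e_Mw_0+\e\big(w_0+(-1)^i\e_Mw_1\big). \]
If this vanishes, then $w_0=(-1)^{i-1}\e_Mw_1$, and hence $w_0+\e w_1=d^{i-1}(w_1)$. Thus $T(M)$ is totally acyclic by Lemma \ref{LemTac}.

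(2) Projective $\Lambda$-modules have zero homology. Suppose $H(M)=0$. The complex with all terms $M$ and all differentials $\e_M$ is acyclic, so $\e_MM$ is projective over $B$. Hence $M=M'\oplus\e_MM$ over $B$, where $\e_M$ maps $M'$ isomorphically onto $\e_MM$. This gives $M\cong\Lambda\otimes_BM'$, which is projective.

(3) There is an exact sequence $0\to e_1B\to Z_1\to e_0B\to0$ of right $\Lambda$-modules, where $\e$ acts as zero on the outer terms. Tensoring with $T(M)$ gives a short exact sequence of complexes. The complex $e_jB\otimes_{\Lambda}T(M)$ has cohomology $e_jH(M)$ in each degree, and every connecting map is $a_0\colon e_0H(M)\to e_1H(M)$. So $Z_1\otimes_{\Lambda}T(M)$ is acyclic if and only if this map is bijective. The same argument applies to $Z_2$ and $b_0$.
\end{proof}

\begin{thm}\label{ThmReal}
Let $R$ be a finitely presented $k$-algebra. There is an additive functor $h\colon\GProj A_R\to\Mod R$ with the following properties.
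\begin{enumerate}
\item $h(G)=0$ if and only if $G$ is projective.
\item If $G$ is finitely generated, then $h(G)$ is finite dimensional.
\item Every $R$-module $L$ is isomorphic to $h(G)$ for some $G$. If $L$ is finite dimensional, then $G$ can be chosen finitely generated.
\end{enumerate}
Consequently, the following hold.
\begin{itemize}
\item[{\rm (i)}] $A_R$ is CM-free if and only if $R$ has no nonzero finite dimensional module.
\item[{\rm (ii)}] $\GProj A_R=\Proj A_R$ if and only if $R=0$.
\item[{\rm (iii)}] If $A_R$ is virtually Gorenstein, then $R$ is finite dimensional.
\end{itemize}
\end{thm}
\begin{proof}
Write $A=A_R$. By Proposition \ref{PropOnePoint} (2), Fact \ref{FactBasic} (1) and Lemma \ref{LemDiff}, the Gorenstein projective $A$-modules are, up to isomorphism, exactly the modules
\[ G=M\oplus(Ae\otimes V), \]
where $M$ is a $\Lambda$-module which is projective over $B$ and satisfies $H(M)\in\mathcal{L}$. For such $G$ we have $G/AeG\cong M$. Using Lemma \ref{LemL}, we define
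\[ h(G)=e_0H(G/AeG)\in\Mod R. \]
Then (1) follows from Lemma \ref{LemDiff} (2), and (2) is clear.

For (3), regard $L$ as an object of $\mathcal{L}$. Take a projective resolution
\[ 0\to Q_2\to Q_1\to Q_0\to L\to0 \]
over $B$, with finitely generated terms if $L$ is finite dimensional. Let $M=Q_0\oplus Q_1\oplus Q_2$, and let $\e_M$ be the differential of the resolution. Then $H(M)\cong L$, so $M\in\GProj A$ and $h(M)\cong L$.

Statements (i) and (ii) follow from (1)--(3). Suppose that $A$ is virtually Gorenstein, and choose $G$ with $h(G)\cong R$. By Fact \ref{FactVG}, $G$ is a filtered colimit of modules in $\Gproj A$. The formula for $h$ commutes with filtered colimits. So the module $R$ is a filtered colimit of finite dimensional modules, and its identity factors through one of them. This proves (iii).
\end{proof}

\section{Boundedness condition}\label{section_Bounded}

We now answer Question \ref{QuesMain} (A). The usual proof of Roiter's theorem starts from almost split maps, whose existence in $\Gproj A$ is not known in advance. We first obtain them in the stable category from the boundedness. A deformation argument then passes from local finiteness to finiteness. For the Harada--Sai lemma and almost split maps in $\md A$, we refer to \cite[Chapters V, VI]{ARS}.

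Put $\G=\underline{\Gproj}\,A$. This is a Hom-finite Krull--Schmidt triangulated category. Its indecomposable objects are the non-projective indecomposable modules in $\Gproj A$.

\begin{lem}\label{LemLocFin}
Let $A$ be CM-bounded. For each $M\in\G$, only finitely many indecomposable $Y\in\G$, up to isomorphism, satisfy $\G(Y,M)\ne0$.
\end{lem}
\begin{proof}
By the Harada--Sai lemma, there is an integer $\nu$ such that any composite of $\nu$ non-isomorphisms between indecomposable objects of $\G$ is zero. We may assume that $M$ is indecomposable.

Start with $\mathrm{id}_M$, and compose on the left with non-isomorphisms between indecomposable objects as long as the result stays nonzero. The process stops at a morphism $w\colon M\to W$, with $w\ne0$ and $W$ indecomposable, such that $rw=0$ for every $r\colon W\to W'$ which is not a section.

Let $f\colon Y\to M$ be a non-isomorphism with $Y$ indecomposable. We claim $wf=0$. Otherwise, take a distinguished triangle
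\[ Y\overset{wf}{\longrightarrow}W\overset{r}{\longrightarrow}W'\to Y[1]. \]
Since $wf\ne0$, the morphism $r$ is not a section. Hence $rw=0$, and $w=wfg$ for some $g\colon M\to Y$. The endomorphism $fg$ of $M$ is not invertible, so it is nilpotent. This gives $w=0$, a contradiction.

Now take a distinguished triangle $E_M\to M\overset{w}{\to}W\to E_M[1]$. By the claim, every $f$ as above factors through $E_M\to M$. Since $w\ne0$, the restriction of $E_M\to M$ to an indecomposable summand is never an isomorphism.

Put $\mathcal{F}_0=\{M\}$, and let $\mathcal{F}_{j+1}$ be the union of $\mathcal{F}_j$ and the indecomposable summands of the $E_L$ for $L\in\mathcal{F}_j$. These sets are finite up to isomorphism. Let $Y$ be indecomposable and not isomorphic to an object of $\mathcal{F}_{\nu}$. Applying the factorization $\nu$ times, we write any morphism $Y\to M$ as a sum of morphisms, each of which factors through a composite of $\nu$ non-isomorphisms between indecomposable objects. Hence $\G(Y,M)=0$.
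\end{proof}

For $Y\in\md A$ indecomposable and $L\in\md A$, let $\mu_Y(L)$ be the multiplicity of $Y$ as a summand of $L$.

\begin{lem}\label{LemMult}
For each indecomposable $Y\in\md A$, there are $E,K\in\md A$ and an integer $c>0$ such that
\[ c\,\mu_Y(L)=\dim\Hom_A(L,Y)-\dim\Hom_A(L,E)+\dim\Hom_A(L,K) \]
for every $L\in\md A$.
\end{lem}
\begin{proof}
Let $E\to Y$ be a right almost split map in $\md A$, with kernel $K$. The cokernel of $\Hom_A(L,E)\to\Hom_A(L,Y)$ has dimension $c\,\mu_Y(L)$, where $c$ is the dimension of $\End_A(Y)/\rad\End_A(Y)$.
\end{proof}

\begin{thm}\label{ThmBT}
Every CM-bounded algebra is CM-finite.
\end{thm}
\begin{proof}
Suppose that $A$ is CM-bounded and not CM-finite. Then $\Gproj A$ contains infinitely many pairwise non-isomorphic indecomposable modules of some dimension $d$. We proceed in three steps.

\smallskip

{\rm (i)} {\it A family of modules.} Represent each of these modules by one $k$-point of the affine scheme of $A$-module structures on $k^d$. Among the Zariski closures of infinite sets of these points, choose a minimal one, say the closure of $\Sigma$. By minimality, each of its proper closed subsets contains only finitely many points of $\Sigma$. In particular it is irreducible. With the reduced structure it is $\operatorname{Spec}O$, for a finitely generated domain $O$ of positive dimension.

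Let $\mathcal{M}$ be the tautological $A\otimes O$-module. It is free of rank $d$ over $O$, and its fibres $M_x$ for $x\in\Sigma$ are pairwise non-isomorphic indecomposable modules in $\Gproj A$. Fix one point of $\Sigma$, with maximal ideal $\m$ and fibre $M$. Put
\[ M^{(n)}=\mathcal{M}/\m^n\mathcal{M},\qquad\ell_n=\dim_kO/\m^n. \]
Since $O/\m=k$, the module $M^{(n)}$ has a filtration with $\ell_n$ factors, all isomorphic to $M$. Thus it lies in $\Gproj A$, and has dimension $d\ell_n$.

If $Y$ is a non-projective indecomposable summand of $M^{(n)}$, then $\G(Y,M^{(n)})\ne0$. The filtration gives distinguished triangles in $\G$, so $\G(Y,M)\ne0$. By Lemma \ref{LemLocFin}, there is a finite list $Y_1,\ldots,Y_t$ of pairwise non-isomorphic indecomposable modules which contains, up to isomorphism, every indecomposable summand of every $M^{(n)}$.

\smallskip

{\rm (ii)} {\it Comparison with a general fibre.} For $X\in\md A$, let $\rho(X)$ be the rank of the finitely generated $O$-module $Q=DX\otimes_A\mathcal{M}$. For any ideal $J\subseteq O$ of finite codimension, we have
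\[ \Hom_A(\mathcal{M}/J\mathcal{M},X)\cong D(Q/JQ). \]
The Hilbert--Samuel multiplicity of $Q$ at $\m$ is $\rho(X)$ times that of $O$ (\cite[Theorem 14.8]{Ma}). Therefore
\[ \lim_{n\to\infty}\frac{\dim\Hom_A(M^{(n)},X)}{\ell_n}=\rho(X). \]
On the other hand, $Q$ is free on a nonempty open set. So $\dim\Hom_A(M_x,X)=\rho(X)$ for all but finitely many $x\in\Sigma$.

Apply this to the finitely many modules which occur in Lemma \ref{LemMult} for $Y_1,\ldots,Y_t$. For all but finitely many $x\in\Sigma$, we obtain
\begin{equation}\label{Limit}
\mu_{Y_j}(M_x)=\lim_{n\to\infty}\frac{\mu_{Y_j}(M^{(n)})}{\ell_n}\qquad(1\le j\le t).
\end{equation}

\smallskip

{\rm (iii)} {\it Conclusion.} By (i), we have $\sum_j\mu_{Y_j}(M^{(n)})\dim Y_j=d\ell_n$ for all $n$. Hence \eqref{Limit} gives $\sum_j\mu_{Y_j}(M_x)\dim Y_j=d>0$. Since $M_x$ is indecomposable, it is isomorphic to one of $Y_1,\ldots,Y_t$. This holds for infinitely many $x\in\Sigma$, which contradicts the choice of $\Sigma$.
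\end{proof}

\section{Typical cases}\label{section_Typical}

\subsection{Commutative case}

For $a\ge2$, let $S_a=k[x_1,\ldots,x_a]/(x_1,\ldots,x_a)^2$. The following lemma is a special case of a theorem of Yoshino \cite{Y}. We give a direct proof by his method.

\begin{lem}\label{LemYoshino}
For $a,b\ge2$, the algebra $A=S_a\otimes S_b$ is CM-free.
\end{lem}
\begin{proof}
The algebra $A$ is local. Its maximal ideal $\m$ satisfies
\[ \m^3=0,\qquad\soc A=\m^2,\qquad\dim\m/\m^2=a+b,\qquad\dim\m^2=ab. \]
In particular $A$ is not self-injective, and thus $\Ext^1_A(k,A)\ne0$.

By Fact \ref{FactBasic} (3), it is enough to show that a minimal totally acyclic complex
\[ \cdots\to F_{i+1}\to F_i\to F_{i-1}\to\cdots \]
of finitely generated free modules is zero. Let $\beta_i$ be the rank of $F_i$, and let $M_i\subseteq\m F_{i-1}$ be the image of $F_i$. By minimality $\dim M_i/\m M_i=\beta_i$. Also by minimality, $\m^2F_{i-1}$ consists of cycles, and hence $\soc M_i=\m^2F_{i-1}$. This contains $\m M_i$.

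Since $\Ext^1_A(M_i,A)=0$, the module $k$ is not a summand of $M_i$. So $\soc M_i\subseteq\m M_i$, and we obtain
\[ \m M_i=\m^2F_{i-1},\qquad\dim M_i=\beta_i+ab\,\beta_{i-1}. \]
Now $\dim F_i=\dim M_i+\dim M_{i+1}$ gives
\[ \beta_{i+1}-a\beta_i=b\,(\beta_i-a\beta_{i-1})\qquad(i\in\mathbb{Z}). \]
Thus the integer $\beta_{i+1}-a\beta_i$ is divisible by every power of $b$, so it is zero for all $i$. Then $\beta_i$ is divisible by every power of $a$, and $\beta_i=0$.
\end{proof}

\begin{thm}\label{ThmComm}
Let $k$ be any field, and let $a,b\ge2$. The commutative local algebra $A=S_a\otimes S_b$ is CM-free, and has a Gorenstein projective module which is not projective. This module is not a direct sum of finitely generated modules, and $A$ is not virtually Gorenstein. In particular the algebra $S_2\otimes S_2$, of dimension nine, is a counterexample to Question \ref{QuesMain} {\rm (B)} and {\rm (C)}.
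\end{thm}
\begin{proof}
Both factors have infinite global dimension, so the first assertion follows from Lemma \ref{LemYoshino} and Theorem \ref{ThmTensor}. A finitely generated summand of a Gorenstein projective $A$-module lies in $\Gproj A$, and hence is free. So a non-projective Gorenstein projective module is not a direct sum of finitely generated modules. Finally, $A$ is not virtually Gorenstein by Remark \ref{RemFree}.
\end{proof}

\begin{ex}\label{ExExplicit}
The complexes in the proof of Theorem \ref{ThmTensor} can be written down, so that the counterexample does not depend on Facts \ref{FactJ} and \ref{FactNe}. Let $V$ be a vector space of countably infinite dimension, and choose linear bijections
\[ \begin{bmatrix}\alpha_1\\ \alpha_2\end{bmatrix}\colon V\to V\oplus V,\qquad[\gamma_1\ \ \gamma_2]\colon V\oplus V\to V. \]
Let $P$ and $Q$ be the complexes over $S_2$ with the term $S_2\otimes V$ in every degree, and with differentials
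\[ d_P=x_1\otimes\alpha_1+x_2\otimes\alpha_2,\qquad d_Q=x_1\otimes\gamma_1+x_2\otimes\gamma_2. \]
The kernel and the image of $d_P$ are both $(\rad S_2)\otimes V$. The kernel and the image of the differential of $DS_2\otimes_{S_2}Q$ are both $(\soc DS_2)\otimes V$. By \eqref{Kunneth} and Lemma \ref{LemTac}, the complex $P\otimes Q$ is totally acyclic over $S_2\otimes S_2$. It is minimal and nonzero, hence not contractible. Its cokernels are countably generated non-free Gorenstein projective modules.

For the relation between complexes such as $P$ and Leavitt algebras, see \cite{CY}.
\end{ex}

\subsection{Algebras without finite dimensional modules}

By Theorem \ref{ThmReal}, every nonzero finitely presented algebra without nonzero finite dimensional modules gives another counterexample to (B) and (C).

\begin{ex}\label{ExLeavitt}\
\begin{enumerate}
\item Let $\mathbb{L}$ be the Leavitt algebra \cite{Le}, generated by $u_1,u_2,v_1,v_2$ with the relations $v_iu_j=\delta_{ij}$ and $u_1v_1+u_2v_2=1$. An $\mathbb{L}$-module is a vector space $V$ with a linear bijection $V\oplus V\to V$. Thus $A_{\mathbb{L}}$ is CM-free and not virtually Gorenstein, over any field.
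\item Let $R=k\langle x,y\rangle/(xy-yx-1)$ be the Weyl algebra. It is infinite dimensional, and has a nonzero finite dimensional module if and only if $k$ has positive characteristic. Thus $A_R$ is never virtually Gorenstein, and it is CM-free exactly in characteristic zero.
\end{enumerate}
\end{ex}

\subsection{Decision problems}

Let $\Gamma$ be a finitely presented group, and let $w\in\Gamma$. Let $R_{\Gamma,w}$ be the finitely presented algebra obtained from the group algebra $k\Gamma$ by freely adjoining $y_1,y_2,z_1,z_2$ and imposing the relation
\begin{equation}\label{RelW}
y_1(w-1)z_1+y_2(w-1)z_2=1.
\end{equation}

\begin{lem}\label{LemGroup}
The following hold.
\begin{enumerate}
\item $R_{\Gamma,w}\ne0$ if and only if $w\ne1$.
\item $R_{\Gamma,w}$ has a nonzero finite dimensional module if and only if $w$ has nontrivial image in some finite quotient of $\Gamma$.
\end{enumerate}
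\end{lem}
\begin{proof}
Let $V$ be a $k\Gamma$-module. Operators satisfying \eqref{RelW} exist on $V$ if and only if $\mathrm{id}_V$ factors linearly through the endomorphism $(w-1)\oplus(w-1)$ of $V\oplus V$. This means $2\dim(w-1)V\ge\dim V$, as cardinals.

(1) If $w=1$, then \eqref{RelW} reads $0=1$. If $w\ne1$, the inequality holds for a countably infinite direct sum of copies of $k\Gamma$.

(2) If $w$ has order $m\ge2$ in a finite quotient, the regular representation $V$ of this quotient satisfies $\dim(w-1)V=(1-1/m)\dim V$. So the inequality holds. Conversely, $w$ acts nontrivially on any nonzero $R_{\Gamma,w}$-module $V$. If $V$ is finite dimensional, the image of $\Gamma$ in $\mathrm{GL}(V)$ is a finitely generated linear group. It is residually finite by Mal'cev's theorem, so $w$ survives in a finite quotient.
\end{proof}

\begin{cor}\label{CorUndec}
Let $k$ be $\mathbb{Q}$ or $\mathbb{F}_p$. Consider algebras with four simple modules, given by structure constants.
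\begin{enumerate}
\item No algorithm decides whether such an algebra is CM-free.
\item No algorithm decides whether such an algebra is virtually Gorenstein, even if the input is known to be CM-free.
\end{enumerate}
\end{cor}
\begin{proof}
The structure constants of $A_R$ can be computed from a finite presentation of $R$.

(1) Take $R=R_{\Gamma,w}$, where $w$ runs through the generators of $\Gamma$. By Theorem \ref{ThmReal} (i) and Lemma \ref{LemGroup} (2), an algorithm would decide whether a finitely presented group has a nontrivial finite quotient. Bridson and Wilton \cite{BW} proved that this is impossible.

(2) Take $R=R_{\Gamma,w}\otimes\mathbb{L}$. It is finitely presented and has no nonzero finite dimensional module, so $A_R$ is CM-free. By Remark \ref{RemFree} and Theorem \ref{ThmReal} (ii), $A_R$ is virtually Gorenstein if and only if $R=0$. By Lemma \ref{LemGroup} (1), this is equivalent to $w=1$. An algorithm would thus solve the word problem for finitely presented groups, contrary to the Novikov--Boone theorem.
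\end{proof}

\end{document}
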